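# The restriction to GL₃(𝒪) of an arbitrary irreducible representation of GL₃(F)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-archimedean local field with ring of integers $\mathcal O$. Onn and Singla decomposed the restriction to $\mathrm{GL}_3(\mathcal O)$ of the unramified principal series of $\mathrm{GL}_3(F)$. We decompose the restriction of every irreducible smooth representation, including all ramified principal series and all supercuspidals. There is no hypothesis on the characteristic or the residue field. We determine all multiplicities and dimensions, and show that only twists of spherical harmonics can occur more than once.

## 1. Introduction

Let $\mathfrak p=\varpi\mathcal O$ be the maximal ideal, $\mathbb F=\mathcal O/\mathfrak p$ and $q=|\mathbb F|$. Put $G=\mathrm{GL}_3(F)$ and $K=\mathrm{GL}_3(\mathcal O)$. Representations are smooth and complex.

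### 1.1 Previous results

For $\mathrm{GL}_2$, the restriction problem was solved by Casselman [Ca] and Hansen [Ha]. For $\mathrm{GL}_3$, the best results known to us are the following.

* Onn and Singla [OS], building on Campbell and Nevins [CN1], decomposed the unramified principal series.
* Campbell and Nevins [CN2] split the ramified principal series into pieces, not all irreducible. They assume characteristic zero and $q>3$ odd.
* Dagar [Da] decomposed the principal series of $\mathrm{GL}_3(\mathcal O/\mathfrak p^N)$ when two ratios of the inducing characters have conductor $N$. Parashar [Pa] treated all characters for $N=2$, and records the general problem as open.
* For other representations, particular constituents are understood: spherical harmonics [Hu], typical representations [Na], and constituents that factor through $\mathrm{GL}_3(\mathbb F)$ [Wa].

### 1.2 Notation

Fix a character $\psi$ of $F$ that is trivial on $\mathcal O$ but not on $\mathfrak p^{-1}$. Put $\mathcal U^0=\mathcal O^\times$ and $\mathcal U^m=1+\mathfrak p^m$. Write $a(\cdot)$ for the conductor exponent, $\eta\pi$ for $(\eta\circ\det)\otimes\pi$, and $\pi^*(g)=\pi({}^tg^{-1})$. When we twist by a character of $\mathcal U^m$, we extend it arbitrarily to $F^\times$.

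Let $K_n(m)\subset\mathrm{GL}_n(\mathcal O)$ be the principal congruence subgroup, with $K_n(0)=\mathrm{GL}_n(\mathcal O)$, and let $K(m)=K_3(m)$. Let $P(m)\subset K(m)$ consist of the matrices with last row $(0,0,1)$. Put
$$Q_k=\{g\in K: g_{31},g_{32}\in\mathfrak p^k\},\qquad t=\mathrm{diag}(1,1,\varpi).$$
For $k\ge1$ we have $[K:Q_k]=q^{2k}(1+q^{-1}+q^{-2})$.

For a character $\omega$ of $\mathcal O^\times$, the *spherical harmonics* $\mathcal H_{\ell,\omega}$ are defined by
$$\mathrm{Ind}_{Q_\ell}^K\,\omega(g_{33})=\bigoplus_{i=a(\omega)}^{\ell}\mathcal H_{i,\omega}\qquad(\ell\ge a(\omega)),$$
with $\mathcal H_{0,1}$ trivial. They are pairwise non-isomorphic, and they are exactly the irreducible representations of $K$ with a nonzero $P(0)$-fixed vector [Hu, §2].

For $m\ge1$, consider the groups
$$S_m=\begin{pmatrix}\mathcal U^m&\mathcal O&\mathcal O\\ \mathfrak p^m&\mathcal U^m&\mathcal O\\0&0&1\end{pmatrix},\qquad S'_m=\begin{pmatrix}\mathcal U^m&\mathcal O&0\\ \mathfrak p^m&\mathcal U^m&0\\ \mathcal O&\mathcal O&1\end{pmatrix}$$
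and their characters $\theta_m(g)=\psi(\varpi^{-m}(g_{12}+g_{23}))$ and $\theta'_m(g)=\psi(\varpi^{-m}(g_{12}+g_{31}))$.

### 1.3 Results

Let $\Pi$ be an irreducible generic representation of $G$, with central character $\omega$. Let $\{\sigma_i\}$ be its supercuspidal support, with $\sigma_i$ a representation of $\mathrm{GL}_{n_i}(F)$.

Let $m\ge1$ and let $\eta$ be a character of $\mathcal U^m$. By §2.3, $\Pi$ has nonzero vectors $\phi_{m,\eta}$ and $\phi'_{m,\eta}$, unique up to scalars, on which $S_m$ and $S'_m$ act by $\eta\theta_m$ and $\eta\theta'_m$ respectively. Put
$$k(m,\eta)=\sum_i\max\{0,\ a(\eta^{-1}\sigma_i)-mn_i\}.$$

The dimension formula needs one more constant. For a supercuspidal $\sigma$ of $\mathrm{GL}_n(F)$, put $s(\sigma)=\max\{1,a(\sigma)/n\}$. Call $\sigma$ *small* if $s(\sigma)\le m$, and *large* otherwise. If $m\ge2$ and $s(\xi^{-1}\sigma)<m$ for a character $\xi$ with $a(\xi)\le m$, call $\xi|_{\mathcal U^{m-1}}$ the *root* of $\sigma$. Define $\nu_m(\pi)$, for an irreducible representation $\pi$ of $\mathrm{GL}_n(F)$, as the product of the following factors attached to its support.

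* If there is a large member, take one factor $1-q^{-1}$.
* If $m\ge2$, take $1-q^{-1}$ for each distinct root, and $1-q^{-f}$ for each small member on $\mathrm{GL}_f$ that has no root.
* If $m=1$, group the small members up to unramified twist. Take $\prod_{i=1}^e(1-q^{-fi})$ for each class of $e$ members on $\mathrm{GL}_f$.

**Theorem.** *There is a decomposition*
$$\Pi|_K\cong\bigoplus_{\eta\in\widehat{\mathcal O^\times}}\ \bigoplus_{\ell\ge a(\eta^{-1}\Pi)}\big(\eta\mathcal H_{\ell,\omega\eta^{-3}}\big)^{\oplus(\ell-a(\eta^{-1}\Pi)+1)}\ \oplus\ \bigoplus_{m\ge1}\ \bigoplus_{\eta\in\widehat{\mathcal U^m}}\ \bigoplus_{j\in\mathbb Z}\tau_{m,\eta,j}$$
*in which the $\eta\mathcal H_{\ell,\omega\eta^{-3}}$ and the $\tau_{m,\eta,j}$ are irreducible and pairwise non-isomorphic. With $k=k(m,\eta)+|j|$ and $\ell=m+k$, the following hold.*

1. *$\tau_{m,\eta,j}$ is generated by $t^k\phi'_{m,\eta}$ if $j\ge0$, and by $t^{-k}\phi_{m,\eta}$ if $j\le0$. The representation $\eta^{-1}\tau_{m,\eta,j}$ is trivial on $K(\ell)$ but not on $K(\ell-1)$.*
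2. *Its dimension is*
$$\frac{q^{2k+3m}(1-q^{-1})(1-q^{-2})(1-q^{-3})}{\nu},\qquad \nu=\begin{cases}1-q^{-1}&j\ne0,\\ \nu_m(\eta^{-1}\Pi)&j=0.\end{cases}$$
3. *If $j\ge m$, then $\eta^{-1}\tau_{m,\eta,j}$ is induced from the character*
$$g\mapsto(\omega\eta^{-3})(g_{33})\,\psi\big((\varpi^{-m}g_{12}+\varpi^{-\ell}g_{31})/g_{33}\big)$$
*of the group $\{g\in Q_k: g_{21}\equiv0,\ g_{11}\equiv g_{22}\equiv g_{33}\bmod\mathfrak p^m\}$. If $j\le-m$, the same holds for $(\eta^{-1}\tau_{m,\eta,j})^*$, with $\omega\eta^{-3}$ inverted.*

The first sum is known from newform theory [Hu]. The new result is the complete decomposition of its complement.

Non-generic representations are already covered by the classification in [Ze]. Each is a character, an irreducible induced representation $(\eta\circ\det)\times\eta\chi$, or the infinite-dimensional factor of a reducible one. In the last case the only other factor is a character. The restriction of $(\eta\circ\det)\times\eta\chi$ is $\bigoplus_{\ell\ge a(\chi)}\eta\mathcal H_{\ell,\chi}$, and in the last case one omits $\ell=0$. So the theorem completes the branching law for all irreducible representations of $G$.

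**Corollary A.** *Let $\chi_1,\chi_2,\chi_3$ be arbitrary characters of $\mathcal O^\times$. The theorem decomposes the principal series $\mathrm{Ind}_{B(\mathcal O)}^K(\chi_1\otimes\chi_2\otimes\chi_3)$, with*
$$a(\eta^{-1}\Pi)=\sum_i a(\chi_i/\eta),\qquad k(m,\eta)=\sum_i\max\{0,a(\chi_i/\eta)-m\}.$$
*If all $a(\chi_i)\le N$, the principal series of $\mathrm{GL}_3(\mathcal O/\mathfrak p^N)$ consists of the summands with $\ell\le N$ and $\eta|_{\mathcal U^N}=1$.*

**Corollary B.** *An irreducible representation of $K$ occurs more than once in some irreducible representation of $G$ if and only if it is $\eta\mathcal H_{\ell,\chi}$ with $\ell>a(\chi)$.*

The proof draws on several existing ideas. The vectors $\phi_{m,\eta}$ are variants of the Whittaker vectors of Howe and Rodier. The groups $P(m)K(\ell)$ are among those studied in [AKY]. Lemma 1 follows the Gauss sum method of [Bu], Lemma 4 is analogous to infinitesimal induction [On], and the case $r=2$ in §5 is an instance of Hill's Jordan decomposition [Hi].

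## 2. Tools

For $X\in M_n(F)$ put $\psi_X(1+A)=\psi(\operatorname{tr}XA)$. For a lattice $L$ in $M_n(F)$ put $L^\perp=\{X:\operatorname{tr}(XL)\subset\mathcal O\}$. In §2.1 and §2.2, $\pi$ is an irreducible representation of $\mathrm{GL}_n(F)$ with support $\{\sigma_i\}$.

### 2.1 Depth

The depth of a supercuspidal $\sigma$ is $s(\sigma)-1$ [Bu, ABPS]. The depth of $\pi$ is the largest depth of a $\sigma_i$ [MP]. We use these standard consequences of [MP].

* **(D1)** The central character of $\sigma$ has conductor at most $s(\sigma)$. If $a(\xi)\le m$, then $\max\{m,s(\xi\sigma)\}=\max\{m,s(\sigma)\}$.
* **(D2)** For $m\ge1$, we have $\pi^{K_n(m)}\ne0$ if and only if all $s(\sigma_i)\le m$.
* **(D3)** Let $m\ge2$, and suppose that $\pi$ contains the character $\psi_{\varpi^{-m}Y}$ of $K_n(m-1)$, where $Y\in M_n(\mathbb F)$. Then $Y$ is nilpotent if and only if all $s(\sigma_i)<m$.

In (D3), twisting by $\xi^{-1}$ with $a(\xi)\le m$ replaces $Y$ by $Y-y$, where $y\in\mathbb F$ corresponds to $\xi|_{\mathcal U^{m-1}}$. In particular, a supercuspidal has at most one root.

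### 2.2 Gamma factors

The Godement–Jacquet factor $\gamma(z,\pi,\psi)$ is a rational function of $T=q^{-z}$, and it is the product of the factors of the $\sigma_i$ [GJ]. An unramified character contributes $(1-cT)/(1-(cqT)^{-1})$ for some $c\ne0$. Every other $\sigma_i$ contributes a monomial of degree $a(\sigma_i)$. Hence
$$d(\pi):=\sum_i n_is(\sigma_i)$$
is both the order of $\gamma$ at $T=0$ and its degree at $T=\infty$.

**Lemma 1.** *Let $L\subset M_n(\mathcal O)$ be a lattice and let $X\in M_n(F)$. Suppose that*
$$\int_{(1+L)\cap\mathrm{GL}_n(\mathcal O)}\psi_X(g)^{-1}\pi(g)\,dg\ne0.$$
*Let $E=\{-\mathrm{val}\det X': X'\in X+L^\perp,\ \det X'\ne0\}$.*

*(a) If $E=\{e\}$, then $d(\pi)=e$. If also $1+L\subset\mathrm{GL}_n(\mathcal O)$, then $\gamma$ is a monomial.*

*(b) If $1+L\subset\mathrm{GL}_n(\mathcal O)$, or if no $\sigma_i$ is an unramified character, then $d(\pi)\le\max E$.*

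*Proof.* Apply the functional equation $\check Z=\gamma Z$ of [GJ] to the function $\Phi=\psi_X^{-1}\mathbf 1_{1+L}$. For a suitable matrix coefficient, the zeta integral $Z$ is a power series in $T$ with nonzero constant term. It is constant if $1+L\subset\mathrm{GL}_n(\mathcal O)$. It is a polynomial if no $\sigma_i$ is an unramified character, since the $L$-factor is then $1$.

The Fourier transform of $\Phi$ is supported on $X+L^\perp$. So the expansion of $\check Z$ at infinity involves only the powers $T^e$ with $e\in E$. Compare orders at $0$ for (a), and degrees at infinity for (b). ∎

### 2.3 Whittaker vectors

Define $S_m\subset\mathrm{GL}_n(\mathcal O)$ for any $n$ as the group of matrices that have last row $(0,\dots,0,1)$ and are upper unitriangular modulo $\mathfrak p^m$. Put $\theta_m(g)=\psi(\varpi^{-m}\sum g_{i,i+1})$. Write $\mathcal W_m(V)$ for the $(S_m,\theta_m)$-eigenspace of a representation $V$.

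**Lemma 2.** *If $\pi$ is an irreducible generic representation of $\mathrm{GL}_n(F)$, then $\dim\mathcal W_m(\pi)=1$.*

*Proof.* By uniqueness of Whittaker functionals, it suffices to prove the following. For any smooth representation $V$ of the mirabolic subgroup of $\mathrm{GL}_n(F)$, the space $\mathcal W_m(V)$ is isomorphic to the $\theta_m$-coinvariants of $V$ under the upper unitriangular group over $F$. We use induction on $n$, the case $n=1$ being trivial.

Index the characters $b\mapsto\psi(\varpi^{-m}ub)$ of the unipotent radical $F^{n-1}$ by rows $u$. Then $V$ is the space of compactly supported sections of an equivariant sheaf on these rows [BZ, §5]. Its stalk $V'$ at $e=(0,\dots,0,1)$ is the twisted Jacquet module, a representation of the next smaller mirabolic group.

The $\theta_m$-eigenvectors of $\mathcal O^{n-1}$ are the sections supported on $e+\varpi^m\mathcal O^{n-1}$. The group $S_m\cap\mathrm{GL}_{n-1}$ acts transitively on this set, and the stabilizer of $e$ is the group $S_m$ of size $n-1$. Frobenius reciprocity gives $\mathcal W_m(V)\cong\mathcal W_m(V')$. ∎

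For $n=3$ put $\epsilon=E_{21}-E_{12}+E_{33}$. This matrix commutes with $t$, and $g\mapsto\epsilon\,{}^tg^{-1}\epsilon^{-1}$ carries $(S_m,\theta_m)$ to $(S'_m,\theta'_m)$. Therefore
$$\text{the }(S'_m,\theta'_m)\text{-eigenspace of }V\text{ is }\epsilon\,\mathcal W_m(V^*).\tag{1}$$
After twisting, Lemma 2 and (1) give the existence and uniqueness of $\phi_{m,\eta}$ and $\phi'_{m,\eta}$.

## 3. Irreducible representations of K

Let $\tau$ be an irreducible representation of $K$. We repeatedly use the *intertwining principle*. If $\tau$ contains characters of two subgroups, then after conjugating one of them by an element of $K$, they agree on the intersection. To see this, translate one eigenvector so that it is not orthogonal to the other.

### 3.1 Labels

Let $m\ge0$ be least such that $\tau$ contains a character $\eta\circ\det$ of $P(m)$. Call $(m,\eta|_{\mathcal U^m})$ the *label* of $\tau$. If the label is $(m,1)$, the *level* of $\tau$ is the least $\ell$ such that $K(\ell)$ acts trivially. Then $\ell\ge m$.

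For $\ell\ge m$ put $k=\ell-m$, $D=\mathrm{diag}(\varpi^m,\varpi^m,\varpi^\ell)$ and
$$H=P(m)K(\ell)=K\cap(1+DM_3(\mathcal O)).$$
The group $Q_k$ normalizes $H$. Two elements of $Q_k$ agree modulo $H$ exactly when their difference lies in $DM_3(\mathcal O)$.

For $m\ge1$ put
$$J=t^kS'_mK(\ell)t^{-k}=\begin{pmatrix}\mathcal U^m&\mathcal O&\mathfrak p^m\\ \mathfrak p^m&\mathcal U^m&\mathfrak p^m\\ \mathfrak p^k&\mathfrak p^k&\mathcal U^\ell\end{pmatrix}.$$
Let $\mathcal W'_{\ell,m}(V)$ be the eigenspace of $J$ for the character $\psi(\varpi^{-m}g_{12}+\varpi^{-\ell}g_{31})$.

**Lemma 3.**

*(a) For any $m\ge0$, if $\tau$ contains the characters $\eta\circ\det$ and $\eta'\circ\det$ of $P(m)$, then $\eta=\eta'$ on $\mathcal U^m$. In particular, the label is unique.*

*(b) If $\tau$ has label $(m,\eta)$, then $\tau^*$ has label $(m,\eta^{-1})$.*

*(c) If $\mathcal W_m(\tau)\ne0$, then $\tau$ has label $(m,1)$. If $\mathcal W'_{\ell,m}(\tau)\ne0$, then $\tau$ has label $(m,1)$ and level $\ell$.*

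*Proof.* The conjugates of $P(m)$ are the groups $\{h\in K(m):wh=w\}$, where $w$ is a primitive row.

(a) Any two rows annihilate a common primitive column $x$. The two corresponding groups both contain every element of $K$ of the form $1+\varpi^mxy$, with $y$ an integral row. The determinants of these elements cover $\mathcal U^m$. Now apply the intertwining principle.

(b) Let $K$ act on $\mathcal A=M_3(\mathcal O)/DM_3(\mathcal O)$ by right multiplication. The stabilizer of the identity class is $H$, and every stabilizer contains a conjugate of $H$. So $\tau^H\ne0$ if and only if $\tau$ occurs in $\mathbb C[\mathcal A]$.

The Fourier transform for the pairing $\psi(\operatorname{tr}(D^{-1}A\,{}^tA'))$ gives $\mathbb C[\mathcal A]^*\cong\mathbb C[\mathcal A]$. Thus $\tau^H\ne0$ if and only if $(\tau^*)^H\ne0$. Apply this to all twists of $\tau$ and all $m$, with $\ell$ large.

(c) In both cases $\tau^{P(m)}\ne0$. Suppose that $\tau$ contains a character $\xi\circ\det$ of $P(m-1)$. By (a), $\xi$ is trivial on $\mathcal U^m=\det S_m=\det J$. So, for some primitive row $w$, the given character of $S_m$ or $J$ is trivial on all its elements that lie in $K(m-1)$ and fix $w$. The following families of elements contradict this.

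| Group | Condition on $w$ | Elements |
|---|---|---|
| $S_m$ | $w_1=cw_2$, $c\in\mathfrak p$ | $1+x(E_{12}-cE_{22})$, $x\in\mathfrak p^{m-1}$ |
| $S_m$ | $w_2=cw_1$, $c\in\mathcal O$ | $1+x(E_{23}-cE_{13})$, $x\in\mathfrak p^{m-1}$ |
| $J$ | $w_1=cw_3$, $c\in\mathfrak p^k$ | $1+x(E_{12}-cE_{32})$, $x\in\mathfrak p^{m-1}$ |
| $J$ | $w_3=cw_1$, $c\in\mathfrak p^{1-k}$ | $1+x(E_{31}-cE_{11})$, $x\in\mathfrak p^{\ell-1}$ |

For each group, the two conditions cover every $w$. Finally, the character of $J$ is trivial on $K(\ell)$ and nontrivial on $1+\mathfrak p^{\ell-1}E_{31}$, which gives the level. ∎

Let $\tau$ have label $(m,1)$, with $m\ge1$, and level $\ell$. Call $\tau$ *positive* if $\mathcal W'_{\ell,m}(\tau)\ne0$, and *negative* if $\tau^*$ is positive.

### 3.2 The H-fixed vectors

In this subsection $\ell\ge m\ge1$ and $\rho=\tau^H\ne0$. Then $K(\ell)$ acts trivially on $\tau$, and $\rho=\tau^{P(m)}$ is a representation of $Q_k$.

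**Lemma 4.** *If $k\ge1$ and $\tau^{K(\ell-1)}=0$, then $\tau\cong\mathrm{Ind}_{Q_k}^K\rho$.*

*Proof.* It suffices to show that $\rho$ is orthogonal to $g\rho$ for $g\notin Q_k$. Put $H'=gHg^{-1}$, $w=(0,0,1)$ and $w'=wg^{-1}$. Then $i=\min\{\mathrm{val}\,w'_1,\mathrm{val}\,w'_2\}$ is less than $k$. Consider the group
$$R=\{1+A\in K(\ell-1-i): wA\equiv0\bmod\mathfrak p^{\ell-1}\},$$
which satisfies $K(\ell-1)\subset R\subset K(m)$.

The map $1+A\mapsto(wA,w'A)$ is a homomorphism from $R$ onto $(\mathfrak p^{\ell-1}/\mathfrak p^\ell)^3\times(\mathfrak p^{\ell-1}/\mathfrak p^\ell)^3$. Its two components have kernels $R\cap H$ and $R\cap H'$. Hence $R=(R\cap H)(R\cap H')$. The averaging projectors on $\tau$ therefore satisfy $e_He_{H'}=e_He_Re_{H'}=0$. ∎

Write $x_{ij}(a)=1+aE_{ij}$ and $U_{ij}^h=x_{ij}(\mathfrak p^h)$. Embed $\mathrm{GL}_2$ in the upper left corner. For a column $b\in\mathcal O^2$ and a row $c\in\varpi^k\mathcal O^2$ put
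$$n(b)=\begin{pmatrix}1_2&b\\0&1\end{pmatrix},\qquad \bar n(c)=\begin{pmatrix}1_2&0\\c&1\end{pmatrix}.$$
Let $N^+=n(\varpi^{m-1}\mathcal O^2)$ and $N^-=\bar n(\varpi^{\ell-1}\mathcal O^2)$.

For a row $u\in\mathbb F^2$, let $\rho^u$ be the eigenspace of $N^+$ for $\psi(\varpi^{-m}ub)$. For a column $v\in\mathbb F^2$, let $\rho_v$ be the eigenspace of $N^-$ for $\psi(\varpi^{-\ell}cv)$. An element $A\in\mathrm{GL}_2(\mathcal O)$ sends $\rho^u$ to $\rho^{uA^{-1}}$ and $\rho_v$ to $\rho_{Av}$. Let $e_1={}^t(1,0)$.

**Lemma 5.** *The codimensions of the $U_{12}^{m-1}$-fixed subspaces of $\rho^{(0,1)}$ and of $\rho_{e_1}$ are, respectively,*
$$q^{3m-3}(q-1)\dim\mathcal W_m(\tau)\qquad\text{and}\qquad q^{3m-3}(q-1)\dim\mathcal W'_{\ell,m}(\tau).$$

*Proof.* Under $n(\mathcal O^2)$, the space $\rho^{(0,1)}$ splits into $q^{2m-2}$ eigenspaces, indexed by the lifts of $(0,1)$ to $(\mathcal O/\mathfrak p^m)^2$. They are permuted transitively by $K_2(1)$, which commutes with $U_{12}^{m-1}$ modulo $H$.

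The group $U_{12}^0$ acts on the eigenspace indexed by $(0,1)$. Of its characters trivial on $U_{12}^m$, exactly $q^{m-1}(q-1)$ are nontrivial on $U_{12}^{m-1}$. These are permuted transitively by $\mathrm{diag}(\mathcal O^\times,1,1)$, and one of them has eigenspace $\mathcal W_m(\tau)$. This proves the first formula.

For the second, use $\bar n(\varpi^k\mathcal O^2)$ and $\mathrm{diag}(1,\mathcal O^\times,1)$ in the same way. ∎

Suppose that $k\ge1$, and that $n(b)\in N^+$ or $\bar n(c)\in N^-$. Then all $b_ic_j$ lie in $\mathfrak p^{\ell-1}\subset\mathfrak p^m$. Multiplying modulo $DM_3(\mathcal O)$ gives
$$\bar n(c)\,n(b)=\omega_\tau(1+cb)\,n(b)\,\bar n(c)\quad\text{on }\rho,\tag{2}$$
where $\omega_\tau$ is the central character.

### 3.3 Positive and negative representations

**Proposition 6.** *Let $\tau$ have label $(m,1)$, with $m\ge1$, and level $\ell$. Then $\tau$ is positive or negative. It is both if and only if $\mathcal W_m(\tau)\ne0$.*

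*Proof.* Put $\Sigma=\mathrm{SL}_2(\mathcal O)\cap K_2(m-1)$. Modulo $K_2(m)$, this group is generated by the $\mathrm{GL}_2(\mathcal O)$-conjugates of $U_{12}^{m-1}$. The group $P(m-1)=K_2(m-1)N^+$ acts on $(\rho^0)^\Sigma$ through the determinant. So the minimality of $m$ gives
$$(\rho^0)^\Sigma=0.\tag{3}$$

**Case 1: $\ell=m$.** A permutation matrix conjugates $J$ to $S_mK(m)$, compatibly with the characters. Together with (1), this shows that positivity and negativity are each equivalent to $\mathcal W_m(\tau)\ne0$. We show that this always holds.

Let $m=1$. A non-generic irreducible representation of $\mathrm{GL}_3(\mathbb F)$ occurs in some $(\xi\circ\det)\times\xi'$ [St]. It would then contain the character $\xi\circ\det$ of $P(0)$, contradicting the minimality of $m$.

Let $m\ge2$, and choose a character $\psi_{\varpi^{-m}Y}$ of $K(m-1)$ in $\tau$. If $Y$ is not cyclic, then $Y-y$ has rank at most one for some $y\in\mathbb F$. After conjugation its first two columns vanish. Then $P(m-1)$ acts on the eigenvector through the determinant, again a contradiction. So $Y$ is cyclic, and after conjugation $Y_{21}=Y_{32}=1$ and $Y_{31}=0$. Lemma 5 gives $\mathcal W_m(\tau)\ne0$.

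**Case 2: $\ell>m$ and $a(\omega_\tau)=\ell$.** By (2), the elements $\bar n(c)$ permute the $\rho^u$ transitively, and the elements $n(b)$ permute the $\rho_v$ transitively. In particular, all these spaces are nonzero. An element of $U_{32}^k$ carries $\rho^0$ to $\rho^{(0,1)}$, and an element of $U_{13}^0$ carries $\rho_0$ to $\rho_{e_1}$. Both commute with $U_{12}^{m-1}$.

By (3), $U_{12}^{m-1}$ acts nontrivially on $\rho^0$. So $\mathcal W_m(\tau)\ne0$ by Lemma 5.

The space $\rho_0$ is stable under the $\bar n(c)$, so its projection to $\rho^0$ is nonzero. This projection is $\mathrm{GL}_2(\mathcal O)$-equivariant. By (3), $U_{12}^{m-1}$ acts nontrivially on $\rho_0$, so $\tau$ is positive by Lemma 5. The same argument applies to $\tau^*$, so $\tau$ is also negative.

**Case 3: $\ell>m$ and $a(\omega_\tau)<\ell$.** By (2), the $n(b)$ preserve each $\rho_v$ and the $\bar n(c)$ preserve each $\rho^u$. Thus $\rho=\bigoplus\rho^u_v$, where $\rho^u_v=\rho^u\cap\rho_v$. We have $K(\ell-1)\subset\mathcal U^{\ell-1}N^-H$, with $\mathcal U^{\ell-1}$ viewed as scalars. Hence $\rho_0=0$, and so $\rho_{e_1}\ne0$.

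A *test vector* is a nonzero $\zeta\in\rho^u_{e_1}$ of one of two kinds:

* (i) $u=(u_1,0)$ with $u_1\ne0$. In this case put $y=0$.
* (ii) $u=(0,u_2)$, and there is $y\in\mathbb F$ with $x_{12}(a)\zeta=\psi(\varpi^{-m}ya)\zeta$ for all $a\in\mathfrak p^{m-1}$.

If $u_1\ne0$, a $U_{12}^0$-translate of any nonzero vector of $\rho^u_{e_1}$ is of kind (i). If $u_1=0$, then $\rho^u_{e_1}$ is spanned by vectors of kind (ii). So test vectors exist.

*All test vectors have the same invariants.* Put $m'=m$ for kind (i) and $m'=m-1$ for kind (ii). Choose lifts of $y,u_1,u_2$, lifting $0$ to $0$, and set
$$L=\begin{pmatrix}\mathfrak p^m&\mathfrak p^{m'}&\mathfrak p^{m-1}\\ \mathfrak p^m&\mathfrak p^m&\mathfrak p^{m-1}\\ \mathfrak p^{\ell-1}&\mathfrak p^{\ell-1}&\mathfrak p^{\ell-1}\end{pmatrix},\qquad X=\varpi^{-\ell}E_{13}+\varpi^{-m}(yE_{21}+u_1E_{31}+u_2E_{32}).$$
We have $L^2\subset L$. In $L^2$, the $(3,1)$ entry lies in $\mathfrak p^\ell$, and the $(1,2)$ and $(2,3)$ entries lie in $\mathfrak p^m$. For kind (i), the $(1,3)$ entry lies in $\mathfrak p^m$ too. So $\psi_X$ is a character of the group $1+L$. This group is generated by $H$, $\mathcal U^{\ell-1}$, $N^\pm$ and $U_{12}^{m'}$, so it acts on $\zeta$ by $\psi_X$.

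Every $X'\in X+L^\perp$ satisfies
$$X'D\equiv\begin{pmatrix}*&*&1\\ y'&*&0\\ u_1&u_2&0\end{pmatrix}\pmod{\mathfrak p},\tag{4}$$
where $y'=y$ for kind (ii). Hence $\varpi^\ell X'$ and $\varpi^{\ell+m}\operatorname{adj}X'=\mathrm{diag}(1,1,\varpi^k)\operatorname{adj}(X'D)$ are integral. Their reductions are
$$X_1=E_{13},\qquad X_2=\begin{pmatrix}0&u_2&*\\0&-u_1&y'\\0&0&0\end{pmatrix}.$$
Consider three conditions on $X'$:

* **(α)** $\operatorname{tr}X_2\ne0$. Equivalently, $u_1\ne0$.
* **(β)** $\operatorname{im}X_2\not\subset\operatorname{im}X_1$. Equivalently, $(u_1,y)\ne(0,0)$.
* **(γ)** $\ker X_1\not\subset\ker X_2$. Equivalently, $u\ne0$.

They are invariant under $K$-conjugation of $X'$. The map $X'\mapsto-{}^tX'$ preserves (α) and exchanges (β) and (γ).

Suppose that $\tau$ also contains a character $\psi_{\tilde X}$ of a group $1+\tilde L$. By the intertwining principle, for some $g\in K$,
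$$X-g\tilde Xg^{-1}\in(L\cap g\tilde Lg^{-1})^\perp=L^\perp+g\tilde L^\perp g^{-1}.$$
So $X+L^\perp$ meets a conjugate of $\tilde X+\tilde L^\perp$. It follows that (α), (β), (γ) depend only on $\tau$, and not on the test vector.

A test vector for $\tau^*$, with data $(\tilde L,\tilde X)$, gives the character $\psi_{-{}^t\tilde X}$ of $1+{}^t\tilde L$ in $\tau$. Thus (β) holds for $\tau^*$ exactly when (γ) holds for $\tau$. The proposition now follows from these three assertions:

* $\tau$ is positive if and only if (β) holds.
* $\mathcal W_m(\tau)\ne0$ if and only if both (β) and (γ) hold.
* At least one of (β), (γ) holds.

*Suppose that (α) holds.* Then (β) and (γ) hold, and $\rho^u_v\ne0$ implies $uv\ne0$. So $U_{13}^{m-1}$ has no nonzero fixed vector in $\rho_{e_1}$. Use the relation $[x_{12}(a),x_{23}(b)]=x_{13}(ab)$. Within each eigenspace of $U_{13}^{m-1}$ in $\rho_{e_1}$, the group $U_{23}^0$ permutes the $q$ eigenspaces of $U_{12}^{m-1}$ transitively. Thus the $U_{12}^{m-1}$-fixed subspace of $\rho_{e_1}$ has codimension $(1-q^{-1})\dim\rho_{e_1}$, and $\tau$ is positive.

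The space $\rho^{(0,1)}$ is nonzero and stable under $U_{31}^k$. The group $[U_{31}^k,U_{12}^{m-1}]=U_{32}^{\ell-1}$ acts nontrivially on it, because $uv\ne0$. So $U_{12}^{m-1}$ acts nontrivially on it, and $\mathcal W_m(\tau)\ne0$.

*Suppose that (α) fails.* Then $\rho^u_v\ne0$ implies $uv=0$, and $\rho_{e_1}$ is spanned by test vectors of kind (ii). The group $U_{12}^{m-1}$ has no nonzero fixed vector in $\rho_{e_1}$ if (β) holds, and acts trivially otherwise. Lemma 5 gives the first assertion.

We have $\rho^{(0,1)}=\bigoplus_{c\ne0}\rho^{(0,1)}_{ce_1}$. Diagonal matrices carry these summands to the spaces $\rho^{(0,u_2)}_{e_1}$ with $u_2\ne0$. Lemma 5 gives the second assertion.

Finally, suppose that both (β) and (γ) fail. Then $\rho=\rho^0$, and $U_{12}^{m-1}$ acts trivially on $\rho_{e_1}$. As in the proof of Lemma 5, there is a nonzero vector on which every $\bar n(c)$ acts by $\psi(\varpi^{-\ell}c_1)$. The stabilizer of this character in $\Sigma$ lies in $U_{12}^{m-1}K_2(m)$, so it fixes the vector. The average of the vector over $\Sigma$ is therefore nonzero, contradicting (3). ∎

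We record a consequence of the proof. In Case 3, Lemma 4 gives $\dim\tau=[K:Q_k](q^2-1)\dim\rho_{e_1}$. If $\dim\mathcal W'_{\ell,m}(\tau)=1$, then Lemma 5 and the codimensions just found give
$$\dim\tau=q^{2k+3m}(1-q^{-2})(1-q^{-3})\cdot\begin{cases}(1-q^{-1})^{-1}&\text{if }(\alpha)\text{ holds},\\ 1&\text{otherwise.}\end{cases}\tag{5}$$

## 4. The decomposition

We sort the constituents of $\Pi|_K$ by label. By twisting, it suffices to treat the labels $(m,1)$.

The constituents with label $(0,1)$ are spherical harmonics with central character $\omega$. Each has a one-dimensional space of $P(0)$-fixed vectors [Hu]. By [JPSS, Re], $\dim\Pi^{P(0)K(\ell)}$ equals $\binom{\ell-a(\Pi)+2}{2}$ for $\ell\ge a(\Pi)$, and is zero otherwise. Taking differences gives the first sum in the theorem, as in [Hu].

Now fix $m\ge1$, and write $\phi=\phi_{m,1}$ and $\phi'=\phi'_{m,1}$. By Lemma 2, exactly one constituent $\tau_0$, counted with multiplicity, has $\mathcal W_m(\tau_0)\ne0$. It contains $\phi$, and by Lemma 3 its label is $(m,1)$. Let $\ell_0$ be its level.

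By Proposition 6, $\tau_0$ is both positive and negative. So is $\tau_0^*$, and hence $\mathcal W_m(\tau_0^*)\ne0$. By (1), $\phi'\in\tau_0$. The definition of $J$ now gives, for every $\ell\ge m$,
$$\mathcal W'_{\ell,m}(\Pi)=t^{\ell-m}\big(\mathbb C\phi'\cap\Pi^{K(\ell)}\big)=\begin{cases}\mathbb C\,t^{\ell-m}\phi'&\ell\ge\ell_0,\\0&\ell<\ell_0.\end{cases}$$

By Lemma 3(c), $\Pi$ therefore has exactly one positive constituent of label $(m,1)$ at each level $\ell\ge\ell_0$, and none at lower levels. It occurs once and is generated by $t^{\ell-m}\phi'$. Apply this to $\Pi^*$ and use (1). The same statement then holds for negative constituents, with generator $t^{m-\ell}\phi$.

By Proposition 6, these two families contain all constituents of label $(m,1)$, and their only common member is $\tau_0$. We call them $\tau_{m,1,j}$, where $j=\ell-\ell_0$ in the first family and $j=\ell_0-\ell$ in the second.

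Let $j\ne0$. Then the constituent is not both positive and negative, so it falls under Case 3 and (α) fails. Formula (5), applied to $\tau_{m,1,j}$ or to $\tau_{m,1,j}^*$, gives its dimension.

Let $j\ge m$, so that $k=\ell-m\ge\ell_0$. Since $K(\ell_0)$ fixes $\phi'$, the group $n(\mathcal O^2)$ fixes $t^k\phi'$. Every element $g$ of the group in part (3) factors as
$$g=g_{33}\cdot n(b)\cdot\mathrm{diag}(A,1)\,\bar n(c),\qquad \mathrm{diag}(A,1)\,\bar n(c)\in J.$$
So this group acts on $t^k\phi'$ by the stated character. Its index in $K$ is $[K:Q_k]\,q^{3m}(1-q^{-1})(1-q^{-2})$, which equals $\dim\tau_{m,1,j}$. Frobenius reciprocity gives part (3) for $j\ge m$. For $j\le-m$, apply this to $\Pi^*$.

It remains to prove that $\ell_0=m+k(m,1)$ and to compute $\dim\tau_0$.

## 5. The level and dimension of τ₀

In this section $\ell=\ell_0$, and $\xi$ denotes a character with $a(\xi)\le m$. Let $r$ be the sum of the $n_i$ over the small $\sigma_i$. Put
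$$M=\sum_i n_i\max\{m,s(\sigma_i)\}=3m+k(m,1).$$
We must show that $\ell+2m=M$. By (D1), and by Lemma 1(b) with $L=DM_3(\mathcal O)$ and $X=0$,
$$d(\xi\Pi)\le M\quad\text{and}\quad d(\xi\Pi)\le\ell+2m\qquad\text{for all }\xi.\tag{6}$$

**Lemma 7.** *Suppose that $\tau_0$ falls under Case 3. Then $d(\xi\Pi)=\ell+2m$ for some $\xi$. If (α) fails, then $r\ne1$. If (α) holds, then $r\ne0$.*

*Proof.* Take a test vector $\zeta$ with data $(L,X)$. Since $\det(1+L)\subset\mathcal U^m$, the group $1+L$ acts on $\zeta$ by $\psi_X$ in every $\xi\Pi$.

Suppose that (α) fails. Both (β) and (γ) hold for $\tau_0$, so the determinant of (4) is $yu_2\ne0$. By Lemma 1(a), every $\gamma(z,\xi\Pi,\psi)$ is a monomial of degree $\ell+2m$. If $r=1$, then some $\xi\Pi$ has exactly one unramified character in its support, and its gamma factor is not a monomial. Hence $r\ne1$.

Suppose that (α) holds. The group $C=\mathrm{diag}(1,\mathcal U^{m-1},1)$ preserves $\rho^{(u_1,0)}_{e_1}$. So we may choose $\zeta$ to be an eigenvector of $C$, for a character $\lambda$ of $\mathcal U^{m-1}/\mathcal U^m$. For $e\in\{0,1\}$ put
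$$L_0=L+\mathfrak p^{m-1}E_{22},\qquad X^{(e)}=X+e\varpi^{-m}E_{22}.$$
Then $K\cap(1+L_0)=C(1+L)$. The operator in Lemma 1, formed with $\xi\Pi$, $L_0$ and $X^{(e)}$, acts on $\zeta$ by a nonzero multiple of
$$\int_{\mathcal U^{m-1}}(\lambda\xi)(x)\,\psi\big(-e\varpi^{-m}(x-1)\big)\,dx.$$
For each $e$ this is nonzero for some $\xi$, by Fourier inversion on $\mathcal U^{m-1}/\mathcal U^m$.

For $X'\in X^{(e)}+L_0^\perp$ we have $\det(X'D)\equiv-eu_1\bmod\mathfrak p$. Taking $e=1$, Lemma 1(a) gives $d(\xi\Pi)=\ell+2m$ for some $\xi$. If $r=0$, then Lemma 1(b) with $e=0$ gives $d(\xi'\Pi)<\ell+2m$ for some $\xi'$. This is impossible, because for $r=0$ the number $d(\xi\Pi)$ is independent of $\xi$ by (D1). ∎

**Lemma 8.** *Let $n\in\{2,3\}$, and let $\pi$ be an irreducible generic representation of $\mathrm{GL}_n(F)$. Let $\kappa\subset\pi^{K_n(m)}$ be an irreducible representation of $\mathrm{GL}_n(\mathcal O)$ with $\mathcal W_m(\kappa)\ne0$. Then*
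$$\dim\kappa=\frac{q^{mn(n-1)/2}\prod_{i=1}^n(1-q^{-i})}{\nu_m(\pi)}.$$

*Proof.* By (D2), all members of the support of $\pi$ are small.

Let $m=1$. The vectors of each member fixed by the first congruence subgroup form an irreducible cuspidal representation of a finite general linear group [MP]. The representation $\kappa$ is the generic constituent of their Harish-Chandra induction. The formula then restates the classical degrees [St]. These are $q+1$, $q$, $q-1$ for $n=2$, and
$$(q+1)(q^2+q+1),\quad q(q^2+q+1),\quad q^3,\quad q^3-1,\quad(q-1)(q^2-1)$$
for $n=3$.

Let $m\ge2$. The characters $\psi_{\varpi^{-m}Y}$ of $K_n(m-1)$ in $\kappa$ form one conjugacy class and have equal multiplicities. Let $\kappa^\circ$ be the sum of the eigenspaces for which the row $(0,\dots,0,1)$ is a cyclic vector of $Y$. We have $\dim\mathcal W_m(\kappa)=1$ by Lemma 2, and we claim that
$$\dim\kappa^\circ=q^{mn(n-1)/2}\prod_{i=1}^{n-1}(1-q^{-i}).$$

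For $n=2$, the space $\kappa^\circ$ is the sum of the eigenspaces of the $q^m-q^{m-1}$ primitive characters of $x_{12}(\mathcal O/\mathfrak p^m)$, and each has dimension one. For $n=3$, the row $u=(Y_{31},Y_{32})$ must be nonzero. Its $q^2-1$ values are conjugate, and for $u=(0,1)$ cyclicity means $Y_{21}\ne0$. So Lemma 5 gives the claim.

In particular $Y$ is cyclic. The proportion of its conjugates that have a given cyclic vector is
$$\frac{|\mathbb F[Y]^\times|}{q^n-1}=\frac{\prod_h(1-q^{-\deg h})}{1-q^{-n}},$$
where $h$ runs over the distinct irreducible factors of the characteristic polynomial of $Y$. It remains to show that $\prod_h(1-q^{-\deg h})=\nu_m(\pi)$.

Let $\xi$ correspond to $y\in\mathbb F$, and apply Lemma 1 to $\xi^{-1}\pi$ with $L=\varpi^{m-1}M_n(\mathcal O)$. It shows that $y$ is an eigenvalue of $Y$ if and only if $d(\xi^{-1}\pi)<nm$. This holds exactly when $\xi|_{\mathcal U^{m-1}}$ is a root. So the number $c$ of distinct roots equals the number of distinct linear factors $h$.

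* If $c=0$, the polynomial is irreducible, and the support is a single member with no root.
* If $c\ge n-1$, the polynomial splits and every member has a root.
* Let $n=3$ and $c=1$. By (D3), the polynomial is the cube of a linear factor exactly when every member has a root. Otherwise it has an irreducible quadratic factor, and there is a member on $\mathrm{GL}_2$ with no root.

In each case the two products agree. ∎

We finish according to the value of $r$.

**The case $r=3$.** Here $M=3m$, and $a(\omega)\le m$ by (D1). If $\ell>m$, then $\tau_0$ falls under Case 3, and Lemma 7 contradicts (6). So $\ell=m$, and Lemma 8 gives the dimension.

**The case $r\le1$.** Choose $\xi$ so that the small member $\chi$, if there is one, has $s(\xi\chi)=m$. Then $d(\xi\Pi)=M$, so $M\le\ell+2m$ by (6). The large members have total degree at least two, so by (D1)
$$M>2m+\max_i s(\sigma_i)\ge2m+\max\{m,a(\omega)\}.$$
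Hence $\tau_0$ falls under Case 3. Lemma 7 and (6) give $\ell+2m=M$. Lemma 7 also shows that (α) holds exactly when $r=1$. Since $\nu_m(\Pi)=(1-q^{-1})^{r+1}$, formula (5) gives the dimension.

**The case $r=2$.** The large member is a character $\chi$ of conductor $a>m$, and $k(m,1)=a-m$. By [Ze], $\Pi=\pi\times\chi$, where $\pi$ is the irreducible generic representation of $\mathrm{GL}_2(F)$ whose support consists of the small members.

By (D2), the finite-dimensional space $\pi^{K_2(m)}$ is nonzero. If $U_{12}^{m-1}$ acted trivially on it, it would be stable under $\mathrm{diag}(\varpi,1)$, and hence under $\mathrm{GL}_2(F)$. This is impossible because $\pi$ is infinite-dimensional. So there is a representation $\kappa\subset\pi$ as in Lemma 8.

Let $\kappa\otimes\chi$ be the representation of $Q_a$ defined by the diagonal blocks. Then $\tau=\mathrm{Ind}_{Q_a}^K(\kappa\otimes\chi)$ is a subrepresentation of $\Pi|_K$. We check that it is irreducible by Mackey's criterion. The nontrivial double cosets of $Q_a$ are represented by the transposition $(13)$ and the elements $x_{31}(\varpi^i)$ with $0<i<a$.

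* For $x\in\mathcal U^{a-1}$, the element $\mathrm{diag}(x,1,1)$ acts trivially on $\kappa\otimes\chi$. Its conjugate by $(13)$ acts by $\chi(x)$.
* For $b\in\mathfrak p^{a-1-i}$, the element $x_{13}(b)$ acts trivially. Its conjugate by $x_{31}(\varpi^i)$ lies in $Q_a$ and acts by $\chi(1+\varpi^ib)$.

Since $\chi$ is nontrivial on $\mathcal U^{a-1}$, no nontrivial double coset supports an intertwiner.

Use §3.2 with $a$ in place of $\ell$. We have $a(\omega_\tau)=a$, and $\rho^0$ contains $\kappa\otimes\chi$, on which $U_{12}^{m-1}$ acts nontrivially. By (2), an element of $U_{32}^{a-m}$ carries $\rho^0$ to $\rho^{(0,1)}$, and it commutes with $U_{12}^{m-1}$. Lemma 5 gives $\mathcal W_m(\tau)\ne0$, so $\tau=\tau_0$.

Hence $\ell=a=m+k(m,1)$ and $\dim\tau_0=[K:Q_a]\dim\kappa$. Since $\nu_m(\Pi)=(1-q^{-1})\nu_m(\pi)$, Lemma 8 gives the stated dimension. This completes the proof of the theorem. ∎

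## 6. The corollaries and comparison with earlier results

*Proof of Corollary A.* Extend the $\chi_i$ to unitary characters of $F^\times$. Then $\Pi=\chi_1\times\chi_2\times\chi_3$ is irreducible and generic, and it restricts to the given principal series of $K$. The principal series over $\mathcal O/\mathfrak p^N$ is $\Pi^{K(N)}$. By Lemma 3(a), a constituent trivial on $K(N)$ has $m\le N$ and $\eta|_{\mathcal U^N}=1$, and then $\ell\le N$. The converse is clear. ∎

*Proof of Corollary B.* By the theorem and the description of non-generic representations, a repeated constituent is some $\eta\mathcal H_{\ell,\chi}$ in a generic $\Pi$, with $\ell>a(\eta^{-1}\Pi)\ge a(\chi)$. Conversely, $\eta\mathcal H_{\ell,\chi}$ occurs $\ell-a(\chi)+1$ times in the unitary principal series $\eta\times\eta\times\eta\chi$. ∎

In the unramified case, put $\mu=\max\{0,a(\eta)-m\}$, with $m=0$ for the first sum. The first sum then has multiplicities $\ell-3\mu+1$, and the constituents of the second have $\ell=m+3\mu+|j|$. This recovers the multiplicities and dimensions of [OS], whose parameters $(\lambda,\kappa,\mu)$ correspond to $(\ell,m+\mu,\mu)$. For $N=2$, Corollary A gives endomorphism algebras of dimensions $1,2,3,7,10,18$, in agreement with [Pa, Theorem A].
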